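\documentclass[3p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\dif}{\,{\rm d}}
\newcommand{\essinf}{\mathop{\operatorname{ess\,inf}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{[0,T]}
\newcommand{\acal}{\mathcal{A}}
\newcommand{\ecal}{\mathcal{E}}
\newcommand{\lcal}{\mathcal{L}}
\newcommand{\qcal}{\mathcal{Q}}
\newcommand{\one}{{\bf 1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\journal{arXiv}

\begin{document}
\begin{frontmatter}

\title{Unbounded Dynamic Concave Utilities via a Single Tail Estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fan, Hu and Tang showed that the dynamic concave utility of an unbounded endowment
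solves a backward stochastic differential equation (BSDE), and that the infimum
defining it is attained, for generators of quadratic, sub-quadratic, super-linear or
linear growth. We give one short proof of their theorem for all four cases. It rests
on an elementary bound for the excess of an endowment over the accumulated penalty,
which follows from the exponential martingale inequality. Existence and uniqueness of
the unbounded solutions come out of the same bound, and only Kobylanski's results on
bounded solutions are borrowed from BSDE theory. In the super-linear case the argument
covers a larger space of endowments.
\end{abstract}

\begin{keyword}
Dynamic concave utility\sep Dual representation\sep BSDE\sep Unbounded endowment\sep
Exponential martingale inequality
\MSC[2010] 60H10\sep 60G44\sep 91B30
\end{keyword}

\end{frontmatter}

\section{Introduction}

A dynamic concave utility assigns to a random endowment its worth at each date, for an
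agent who weighs several probabilistic models against their penalties. Up to signs, it
is a dynamic convex risk measure. This paper is about the description of such
utilities by backward stochastic differential equations (BSDEs) when the endowment is
unbounded.

Let $T>0$, and let $B$ be a $d$-dimensional Brownian motion on a complete probability
space $(\Omega,\F,\p)$, with augmented natural filtration $(\F_t)_{t\in\T}$ and
$\F=\F_T$. Let $\acal\supset L^\infty$ be a linear space of random variables, and write
$\acal(\F_t)$ for its $\F_t$-measurable elements. Maps $U_t:\acal\to\acal(\F_t)$,
$t\in\T$, form a \emph{dynamic concave utility} on $\acal$ if, for $\xi,\eta\in\acal$
and $0\le s\le t\le T$:
\begin{itemize}
\item[(U1)] $U_t$ leaves constants unchanged;
\item[(U2)] $\xi\ge\eta$ implies $U_t(\xi)\ge U_t(\eta)$;
\item[(U3)] $U_t(\xi+\eta)=U_t(\xi)+\eta$ if $\eta\in\acal(\F_t)$;
\item[(U4)] $U_t$ is concave;
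\item[(U5)] $U_s(U_t(\xi))=U_s(\xi)$.
\end{itemize}

For bounded endowments, Delbaen, Peng and Rosazza Gianin \cite{DPR} showed, under
suitable assumptions, that the penalty of a model with drift $q$ is the expectation of
$\int f(s,q_s)\dif s$ for a convex \emph{core function} $f$. Delbaen, Hu and Bao
\cite{DHB} studied when the utility solves the BSDE whose generator $g$ is conjugate to
$f$. For unbounded endowments, Drapeau et al.\ \cite{DKRT} obtained a duality for
minimal supersolutions, and Delbaen, Hu and Richou \cite[Section 3]{DHR} proved
representation and attainability for quadratic $g$ by entropy estimates. Fan, Hu and
Tang \cite[Theorem 3.2]{FHT} then established both properties in four growth regimes,
each with its own space of endowments. More recent work includes a representation over
BMO drifts in the quadratic regime \cite{FLRZ} and one on weighted $L^p$ spaces for
stochastic coefficients \cite{ZLHF}. We know of no proof of the full theorem other than
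that of \cite{FHT}.

That proof starts from the existence, uniqueness and comparison theorems for unbounded
solutions in \cite{BH08,FH,FHT23,HT,BHT}. It adds a family of Young inequalities and
three moment estimates for stochastic exponentials, derived from It\^o's formula for
three test functions and from Gronwall's inequality. A verification argument is then
carried out separately in each regime.

Our proof replaces these ingredients by one inequality. For a nonnegative random
variable $X$, an admissible drift $q$ and $a\ge0$,
\begin{equation}\label{eq:key}
\E_{\Q^q}\Big[\Big(X-\int_t^Tf(s,q_s)\dif s\Big)^+\,\Big|\,\F_t\Big]
\le 1+a+\E\big[Xe^{r(X)}\one_{\{X>a\}}\,\big|\,\F_t\big],
\end{equation}
where $r$ is an explicit function that does not depend on $q$. The idea is that a level
$x$ contributes to the left side only on the event where the penalty is at most $x$.
On that event $\int_t^T|q_s|^2\dif s$ has a deterministic bound, so the logarithm of
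the density has a Gaussian upper tail. Thus no moment of the density has to be
estimated. Inequality \eqref{eq:key} gives the integrability needed for verification,
the admissibility of the optimal drift, and the a priori bound needed for existence.

Several of the surrounding arguments are borrowed. The scheme of verification, in which
the expected penalty of a stopped subgradient is bounded by absorption, comes from
\cite{DHR} and is also followed in \cite{FHT}. Bounding an expectation by a fraction of
the penalty through rescaling is familiar from risk measures on Orlicz hearts \cite{CL}.
Proving the martingale property by non-explosion under the stopped measures is
classical; see Ruf \cite{Ruf} and his references. The localization used for existence
is due to Briand and Hu \cite{BH06}. The nearest antecedent of \eqref{eq:key} known to
us is the change-of-measure estimate of Hu and Tang \cite{HT} for bounded drifts. Our
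contribution is \eqref{eq:key} and the reduction of the whole theorem to it.

Section 2 describes the spaces and quotes the facts needed on bounded solutions.
Section 3 states the theorem and comments on it, and Section 4 contains the proof.

\section{Preliminaries}

Processes are progressively measurable, and $Y^*:=\sup_{t\in\T}|Y_t|$. A process is of
class (D) if its values at $\T$-valued stopping times are uniformly integrable.
Properties of random functions of $(t,q)$ or $(t,z)$ are meant to hold
${\rm d}\p\times{\rm d}t$-a.e., simultaneously for all $q,z\in\R^d$. We fix
$\gamma,\lambda,c>0$ and $\alpha\in(1,2)$, and put $\alpha^*:=\alpha/(\alpha-1)$.

Call $\varphi$ a \emph{gauge} if $\varphi(x)=x^p$ or $\varphi(x)=(\ln(1+x))^p$ on
$\R_+$ for some $p>0$. Let $\lcal^\cap_\varphi$ (resp.\ $\lcal^\cup_\varphi$) consist of
the random variables $\eta$ such that
\[
\E\big[|\eta|e^{\mu\varphi(|\eta|)}\big]<\infty
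\quad\text{for every (resp.\ some) }\mu>0 .
\]
In the notation of \cite{FHT}, the logarithmic gauges give
$\bigcap_{\mu>0}L\exp[\mu(\ln L)^p]$ and $\bigcup_{\mu>0}L\exp[\mu(\ln L)^p]$. For
$\varphi(x)=x^p$, the space $\lcal^\cap_\varphi$ is $\bigcap_{\mu>0}\exp(\mu L^p)$, the
set of $\eta$ with $\E[e^{\mu|\eta|^p}]<\infty$ for all $\mu>0$. Since
$\varphi(2x)\le2^p\varphi(x)$, all these spaces are linear. They contain $L^\infty$,
and along with $\eta$ they contain every $\eta'$ with $|\eta'|\le|\eta|$. Membership can
be read from tails:
\begin{equation}\label{eq:tail}
\sup_{a\ge1}\,a\,e^{\mu\varphi(a)}\,\p(|\eta|>a)<\infty
\quad\Longrightarrow\quad
\E\big[|\eta|\exp\big(2^{-p-1}\mu\,\varphi(|\eta|)\big)\big]<\infty .
\end{equation}
Indeed, if $C$ is the supremum, the event $\{2^j<|\eta|\le2^{j+1}\}$ contributes at most
$2Ce^{-\mu\varphi(2^j)/2}$ to the expectation, and this is summable over $j\ge0$.

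A \emph{solution} of the BSDE
\begin{equation}\label{eq:bsde}
Y_t=\xi-\int_t^Tg(s,Z_s)\dif s+\int_t^TZ_s\cdot{\rm d}B_s,\quad t\in\T,
\end{equation}
is a pair of processes $(Y,Z)$ satisfying it, with $Y$ continuous and
$\int_0^T(|Z_s|^2+|g(s,Z_s)|)\dif s<\infty$ a.s. We call it \emph{bounded} if $Y$ is
bounded and $Z\in L^2({\rm d}\p\times{\rm d}t)$. The only results on BSDEs that we use
are Theorem 2.3 and Proposition 2.4 of Kobylanski \cite{Kob}, the second in the form
given in \cite[Lemma 3]{BH06}.

\begin{pro}[Kobylanski]\label{pro:kob}
Let the generator $g$ be continuous in $z$, with $|g(t,z)|\le C(1+|z|^2)$ for a
constant $C$.
\begin{itemize}
\item[(i)] For $\xi\in L^\infty$, BSDE \eqref{eq:bsde} has a bounded solution.
\item[(ii)] Let $(Y^n,Z^n)$ be bounded solutions whose terminal values are uniformly
bounded and converge a.s.\ to $\xi$. If $Y^n$ is monotone in $n$, then $Z^n$ has a limit
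$Z$ in $L^2({\rm d}\p\times{\rm d}t)$, and $(\lim_nY^n,Z)$ is a bounded solution with
terminal value $\xi$.
\end{itemize}
\end{pro}

\section{Main result}

\subsection{Statement of the main result}

The setting is that of \cite{FHT}. The core function
$f:\Omega\times\T\times\R^d\to[0,\infty]$ is progressively measurable for fixed $q$,
and satisfies
\begin{itemize}
\item[(A0)] $f(t,\cdot)$ is convex and lower semicontinuous, and $f(t,\bar q_t)=0$ for
some process $\bar q$,
\end{itemize}
together with one of four growth conditions:
\begin{itemize}
\item[(A1)] $f(t,q)\ge|q|^2/(2\gamma)$;
\item[(A2)] $f(t,q)\ge\gamma^{-1/(\alpha-1)}|q|^{\alpha^*}$;
\item[(A3)] $f(t,q)\ge c\exp\big(2(|q|/\gamma)^{1/\lambda}\big)-c$;
\item[(A4)] $f(t,q)=+\infty$ for $|q|>\gamma$.
\end{itemize}
Each of them implies, for some constant $K$, that
\begin{equation}\label{eq:coer}
|q|^2\le K(1+f(t,q)).
\end{equation}
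From now on the generator in \eqref{eq:bsde} is
\[
g(t,z):=\sup_{q\in\R^d}\big(z\cdot q-f(t,q)\big).
\]
It is finite and convex in $z$, hence continuous, and $g(t,0)=0$. By the
Fenchel--Moreau theorem, $f$ is in turn the conjugate of $g$, so
\begin{equation}\label{eq:fenchel}
f(t,q)+g(t,z)-z\cdot q\ge0,\quad\text{with equality if and only if }q\in\partial g(t,z).
\end{equation}
As in \cite{FHT}, and as \eqref{eq:bsde} presupposes, $g(\cdot,z)$ is understood to be
progressively measurable. Then $f(t,q)$ is the supremum of $z\cdot q-g(t,z)$ over
rational $z$. It is therefore a normal integrand, and in particular jointly measurable.

For an $\R^d$-valued process $q$, put
\[
A^q_t:=\int_0^tf(s,q_s)\dif s,\qquad
L^q_t:=\exp\Big(\int_0^tq_s\cdot{\rm d}B_s-\frac12\int_0^t|q_s|^2\dif s\Big),
\]
the latter provided that $\int_0^T|q_s|^2\dif s<\infty$ a.s. The admissible set
$\qcal(\xi,f)$ consists of those $q$ for which $L^q$ is defined and is a martingale on
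$\T$, and $\E_{\Q^q}[|\xi|+A^q_T]<\infty$, where ${\rm d}\Q^q:=L^q_T\dif\p$. The utility
of $\xi$ is
\begin{equation}\label{eq:U}
U_t(\xi):=\essinf_{q\in\qcal(\xi,f)}
\E_{\Q^q}\Big[\xi+\int_t^Tf(s,q_s)\dif s\,\Big|\,\F_t\Big],\quad t\in\T .
\end{equation}
The rows of Table \ref{tab:1} correspond to the four parts of \cite[Theorem 3.2]{FHT}.
In the third row, $C_{c,\gamma,\lambda}>0$ depends on $(c,\gamma,\lambda)$ only.

\begin{table}[ht]
\centering
\caption{The four cases of Theorem \ref{thm:main}}\label{tab:1}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|}
\hline
Assumption & Bound on $|g(t,z)|$ & Space $\acal$\\ \hline
(A1) & $\frac\gamma2|z|^2$ & $\bigcap_{\mu>0}\exp(\mu L)$\\ \hline
(A2) & $\gamma|z|^\alpha$ & $\bigcap_{\mu>0}\exp(\mu L^{2/\alpha^*})$\\ \hline
(A3) & $C_{c,\gamma,\lambda}+\gamma|z|(\ln(e+|z|))^\lambda$ &
$\bigcup_{\mu>0}L\exp[\mu(\ln L)^{1+2\lambda}]$\\ \hline
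(A4) & $\gamma|z|$ & $\bigcap_{\mu>0}L\exp[\mu(\ln L)^{1/2}]$\\ \hline
\end{tabular}
\end{table}

\begin{thm}[Fan, Hu and Tang \cite{FHT}]\label{thm:main}
Let $f$ satisfy (A0) and one of (A1)--(A4), and let $\acal$ be the corresponding space
in Table \ref{tab:1}.
\begin{itemize}
\item[(i)] The convex generator $g$ obeys the bound in Table \ref{tab:1}.
\item[(ii)] For $\xi\in\acal$, BSDE \eqref{eq:bsde} has exactly one solution $(Y,Z)$
with $Y^*\in\acal$. In case (A4), the condition $Y^*\in\acal$ on a solution is
equivalent to
\begin{equation}\label{eq:D}
|Y|\exp\big(\mu\sqrt{\ln(1+|Y|)}\big)\ \text{ is of class (D) for every }\mu>0 .
\end{equation}
\item[(iii)] For $\xi\in\acal$, we have $\bar q\in\qcal(\xi,f)$ and $U_t(\xi)=Y_t$,
$t\in\T$. There are processes $\tilde q$ with $\tilde q_s\in\partial g(s,Z_s)$. Each of
them belongs to $\qcal(\xi,f)$ and attains the infimum in \eqref{eq:U} for all $t$.
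\item[(iv)] The maps $U_t$, $t\in\T$, form a dynamic concave utility on $\acal$.
\end{itemize}
\end{thm}

\subsection{An example and remarks}

\begin{ex}
Let $d=1$ and $f(q)=e^{q^4}-1$, so that (A0) and (A3) hold with
$(c,\gamma,\lambda)=(1,2^{1/4},1/4)$. Theorem \ref{thm:main} applies to the lognormal
loss $\xi=-e^{B_T}$. The loss $\xi=-\exp(B_T^2/(8T))$ is in $L^2$ but not in $L^4$, so
it lies outside the space in Table \ref{tab:1}. It is covered by part (ii) of the next
remark.
\end{ex}

\begin{rmk}\label{rmk:ext}
The proof gives the following additions at no extra cost.
\begin{itemize}
\item[(i)] The set $\qcal(\xi,f)$ is the same for all $\xi\in\acal$. This is why no
comparison theorem is needed.
\item[(ii)] Under (A3), the theorem also holds on the larger space
\[
\acal=\bigcap_{\mu>0}L\exp\big[\mu(\ln L)^{(\lambda+\frac12)\vee(2\lambda)}\big],
\]
on which the BSDE is known to be well posed by \cite{FHT23}. If $\lambda<1/2$, it holds
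on $\acal=\bigcup_{p>1}L^p$ as well. Remark 3.4(vi) of \cite{FHT} asks for growth
conditions, short of (A4), that give the representation for endowments in $L^p$. Thus
(A3) with $\lambda<1/2$ suffices, for every $p>1$. We do not claim that $Y^*$ is
integrable with the same exponent $p$ as $\xi$.
\end{itemize}
\end{rmk}

\section{Proof of Theorem \ref{thm:main}}

\subsection{Two auxiliary propositions}

We first put the four cases into a common form. Solving (A1)--(A4) for $|q|^2$ shows
that $|q|^2\le\kappa(f(t,q))$ whenever $f(t,q)<\infty$, where $\kappa$ is listed below
together with a gauge $\psi$:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
 & \kappa(x) & \psi(x)\\ \hline
\text{(A1)} & 2\gamma x & x\\
\text{(A2)} & (\gamma^{1/(\alpha-1)}x)^{2/\alpha^*} & x^{2/\alpha^*}\\
\text{(A3)} & \gamma^2(\ln(e^{2\lambda}+x/c))^{2\lambda} &
(\ln(1+x))^{(\lambda+\frac12)\vee(2\lambda)}\\
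\text{(A4)} & \gamma^2 & (\ln(1+x))^{1/2}
\end{array}
\]
Each $\kappa$ is nonnegative, nondecreasing and concave on $\R_+$; for (A3), note that
$(\ln u)^{2\lambda}$ is concave on $[e^{2\lambda},\infty)$. Set $v(x):=T\kappa(x/T)$.
Jensen's inequality on $\T$, applied to $s\mapsto f(s,q_s)\one_{\{s>t\}}$, shows that
for every process $q$ and $x\in\R_+$,
\begin{equation}\label{eq:jensen}
\int_t^T|q_s|^2\dif s\le v(x)\quad\text{on the event}\quad
\Big\{\int_t^Tf(s,q_s)\dif s\le x\Big\}.
\end{equation}
The function $r$ in \eqref{eq:key} is the nondecreasing function
\[
r(x):=\tfrac12v(x)+2\sqrt{v(x)\ln(1+x)} .
\]
In all four cases, there is a constant $C$ such that
\begin{equation}\label{eq:r}
r\le C(1+\psi).
\end{equation}
Indeed, under (A1) or (A2), both $v(x)$ and $\ln(1+x)$ are $O(\psi(x))$ as $x\to\infty$.
Under (A3) we have $v(x)=O((\ln x)^{2\lambda})$, and under (A4) $v$ is constant.

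Put $\ecal:=\lcal^\cap_\psi$. Every space $\acal$ in Table \ref{tab:1} and in
Remark \ref{rmk:ext}(ii) satisfies
\begin{equation}\label{eq:A}
\acal=\ecal,\qquad\text{or}\qquad
\acal=\lcal^\cup_\varphi\ \text{ for a gauge $\varphi$ with }
\lim_{x\to\infty}\psi(x)/\varphi(x)=0 .
\end{equation}
In both situations $\acal\subset\ecal$. Finally, put $\qcal:=\qcal(0,f)$. By
\eqref{eq:jensen} and Novikov's criterion,
\begin{equation}\label{eq:nov}
q\in\qcal\quad\text{whenever $A^q_T$ is bounded}.
\end{equation}
In particular $\bar q\in\qcal$. For $q\in\qcal$, Girsanov's theorem makes
$B^q:=B-\int_0^\cdot q_s\dif s$ a Brownian motion under $\Q^q$.

\begin{pro}\label{pro:key}
Inequality \eqref{eq:key} holds for all $q\in\qcal$, $t\in\T$, $a\ge0$ and all
nonnegative random variables $X$.
\end{pro}

\begin{proof}
Write
\[
A:=\int_t^Tf(s,q_s)\dif s,\qquad V:=\int_t^T|q_s|^2\dif s,\qquad
N:=\int_t^Tq_s\cdot{\rm d}B^q_s,
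\]
so that $L^q_T/L^q_t=e^{N+V/2}$. Fix $x>0$, and abbreviate $v:=v(x)>0$ and
$\ell:=\ln(1+x)$. By \eqref{eq:jensen} and the definition of $r$,
\[
\{A\le x<X\}\subset\big\{X>x,\ L^q_T/L^q_t\le e^{r(x)}\big\}
\cup\big\{V\le v,\ N>2\sqrt{v\ell}\big\}.
\]
By Bayes' formula, the first event on the right has $\Q^q$-probability at most
$e^{r(x)}\p(X>x|\F_t)$ given $\F_t$. For the second we use the usual proof of the
exponential martingale inequality. With $\theta:=2\sqrt{\ell/v}$, we have
$\theta N-\theta^2V/2>4\ell-2\ell=2\ell$ on this event. Moreover
$\E_{\Q^q}[e^{\theta N-\theta^2V/2}|\F_t]\le1$, since a stochastic exponential is a
supermartingale. The conditional probability of the second event is thus at most
$e^{-2\ell}$, and
\[
\Q^q(A\le x<X\,|\,\F_t)\le e^{r(x)}\,\p(X>x\,|\,\F_t)+(1+x)^{-2}.
\]
Integrate over $x>a$. By Tonelli's theorem this gives \eqref{eq:key}, because
$\int_0^\infty(1+x)^{-2}\dif x=1$ and
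\[
(X-A)^+\le a+\int_a^\infty\one_{\{A\le x<X\}}\dif x,\qquad
\int_a^\infty e^{r(x)}\one_{\{X>x\}}\dif x\le Xe^{r(X)}\one_{\{X>a\}}.\qedhere
\]
\end{proof}

Let $\eta\in\ecal$, and take $X=2|\eta|$ and $t=a=0$ in \eqref{eq:key}. The right side
is finite by \eqref{eq:r}. Hence there is a constant $C_\eta$ such that
\begin{equation}\label{eq:half}
\E_{\Q^q}[|\eta|]\le\tfrac12\E_{\Q^q}[A^q_T]+C_\eta\quad\text{for all }q\in\qcal .
\end{equation}
In particular,
\begin{equation}\label{eq:same}
\qcal(\xi,f)=\qcal\quad\text{for all }\xi\in\ecal .
\end{equation}

\begin{pro}\label{pro:ver}
Let $(Y,Z)$ be a solution of \eqref{eq:bsde} with $Y^*\in\ecal$. Then $Y_t=U_t(\xi)$ for
$t\in\T$. Processes $\tilde q$ with $\tilde q_s\in\partial g(s,Z_s)$ exist, and each of
them belongs to $\qcal$ and attains the infimum in \eqref{eq:U} for all $t$.
\end{pro}

\begin{proof}
Since $|\xi|\le Y^*$, \eqref{eq:same} applies. For $q\in\qcal$, the BSDE reads
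\begin{equation}\label{eq:sub}
Y_t+A^q_t=Y_0+\int_0^t\big(f(s,q_s)+g(s,Z_s)-Z_s\cdot q_s\big)\dif s
-\int_0^tZ_s\cdot{\rm d}B^q_s .
\end{equation}
The drift is nonnegative by \eqref{eq:fenchel}. The left side is dominated by
$Y^*+A^q_T$, which is $\Q^q$-integrable by \eqref{eq:half}. By localization and
dominated convergence, $Y+A^q$ is a $\Q^q$-submartingale, and it is a martingale up to
any stopping time before which $q_s\in\partial g(s,Z_s)$. Therefore
\[
Y_t\le\E_{\Q^q}\Big[\xi+\int_t^Tf(s,q_s)\dif s\,\Big|\,\F_t\Big],
\]
with equality if $q_s\in\partial g(s,Z_s)$ on all of $\T$.

The nonempty set $\partial g(s,Z_s)$ consists of the minimizers of the normal integrand
$q\mapsto f(s,q)-Z_s\cdot q$, and such sets of minimizers admit a measurable selection
\cite[Theorem 14.37]{RW}. Let $\tilde q$ be any progressively measurable selection. It
remains to show that $\tilde q\in\qcal$. From
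$f(s,\tilde q_s)=Z_s\cdot\tilde q_s-g(s,Z_s)$ and \eqref{eq:coer} we get
\[
|\tilde q_s|^2\le K\big(1+|g(s,Z_s)|\big)+\tfrac12K^2|Z_s|^2+\tfrac12|\tilde q_s|^2 .
\]
Thus $\int_0^T|\tilde q_s|^2\dif s$ is a.s.\ finite, and then so is $A^{\tilde q}_T$.
Write $A:=A^{\tilde q}$ and $L:=L^{\tilde q}$, and for $n\ge1$ set
\[
\sigma_n:=\inf\{t:A_t\ge n\}\wedge T,\qquad
q^n:=\tilde q\,\one_{[0,\sigma_n]}+\bar q\,\one_{(\sigma_n,T]} .
\]
Then $A^{q^n}_T=A_{\sigma_n}\le n$, so $q^n\in\qcal$ by \eqref{eq:nov}. Let
$\Q_n:=\Q^{q^n}$. The martingale property up to $\sigma_n$ and \eqref{eq:half} give
\[
\E_{\Q_n}[A_{\sigma_n}]=Y_0-\E_{\Q_n}[Y_{\sigma_n}]
\le Y_0+\tfrac12\E_{\Q_n}[A_{\sigma_n}]+C_{Y^*}.
\]
Hence $\E_{\Q_n}[A_{\sigma_n}]\le C:=2(Y_0+C_{Y^*})$ for all $n$. On $\{A_T<n\}$ we have
$\sigma_n=T$ and $L^{q^n}_T=L_T$, while $A_{\sigma_n}=n$ on the complement. Consequently,
\[
\E\big[L_T\one_{\{A_T<n\}}\big]=\Q_n(A_T<n)\ge1-\frac Cn,\qquad
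\E\big[L_TA_T\one_{\{A_T<n\}}\big]\le C .
\]
Let $n\to\infty$. The first relation shows that the supermartingale $L$ has
$\E[L_T]=1$, so it is a martingale. The second gives $\E_{\Q^{\tilde q}}[A_T]\le C$.
Thus $\tilde q\in\qcal$.
\end{proof}

\subsection{Proof of Assertion (i) of Theorem \ref{thm:main}}

We have $g(t,z)\ge z\cdot\bar q_t$, where $\bar q=0$ under (A1)--(A3) and
$|\bar q|\le\gamma$ under (A4). It therefore suffices to bound $z\cdot q-f(t,q)$ from
above, which is immediate under (A1) or (A4).

Under (A2), this quantity is nonpositive unless $|q|\le\gamma|z|^{\alpha-1}$, and in that
case it is at most $\gamma|z|^\alpha$. Under (A3), put $w:=(|q|/\gamma)^{1/\lambda}$. If
$w\le\ln(e+|z|)$, it is at most $\gamma|z|(\ln(e+|z|))^\lambda$. Otherwise $|z|\le e^w$,
and it is at most
\[
C_{c,\gamma,\lambda}:=c+\sup_{w\ge0}\big(\gamma w^\lambda e^w-ce^{2w}\big)^+<\infty .
\]
This proves (i). In particular, $g$ meets the hypotheses of Proposition \ref{pro:kob}.

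\subsection{Proof of Assertions (ii) and (iii) of Theorem \ref{thm:main}}

Let $\xi\in\acal\subset\ecal$. By Proposition \ref{pro:ver}, a solution with
$Y^*\in\acal$ has $Y=U(\xi)$, and $Z$ is then determined by the martingale part of $Y$.
This proves uniqueness. Once existence is known, the same proposition, \eqref{eq:nov} and
\eqref{eq:same} also give (iii).

\medskip\noindent\emph{Construction of a solution.}
For $a\ge1$, let $M^a$ be the continuous martingale
\[
M^a_t:=\E\big[|\xi|e^{r(|\xi|)}\one_{\{|\xi|>a\}}\,\big|\,\F_t\big].
\]
Let $(Y^{n,m},Z^{n,m})$ be a bounded solution with terminal value
$\xi^{n,m}:=\xi^+\wedge n-\xi^-\wedge m$, where $n,m\ge1$. By Proposition \ref{pro:ver},
$Y^{n,m}=U(\xi^{n,m})$. In view of \eqref{eq:same}, $Y^{n,m}$ is nondecreasing in $n$ and
nonincreasing in $m$. Using in \eqref{eq:U} first $\bar q$, whose penalty vanishes, and
then a minimizer $\tilde q$ for $\xi^{n,m}$, we find
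\[
Y^{n,m}_t\le\E_{\Q^{\bar q}}\big[|\xi|\,\big|\,\F_t\big],\qquad
-Y^{n,m}_t\le\E_{\Q^{\tilde q}}\Big[|\xi|-\int_t^Tf(s,\tilde q_s)\dif s\,\Big|\,\F_t\Big].
\]
Proposition \ref{pro:key} bounds both right sides. By path continuity, for each $a\ge1$
we have a.s.
\begin{equation}\label{eq:apriori}
|Y^{n,m}_t|\le1+a+M^a_t\quad\text{for all }t\in\T\text{ and }n,m\ge1 .
\end{equation}
The process $Y:=\inf_m\sup_nY^{n,m}$ obeys the same bound, and $Y_T=\xi$.

We now localize as in \cite{BH06}. For integers $k>M^1_0$, let
$\tau_k:=\inf\{t:M^1_t\ge k\}\wedge T$. Since $g(t,0)=0$, the pair
$(Y^{n,m}_{\cdot\wedge\tau_k},Z^{n,m}\one_{[0,\tau_k]})$ solves \eqref{eq:bsde} with
terminal value $Y^{n,m}_{\tau_k}$. Its first component is bounded by $k+2$. Apply
Proposition \ref{pro:kob}(ii), first in $n$ and then in $m$. The iterated limit
$Z^{(k)}:=\lim_m\lim_nZ^{n,m}\one_{[0,\tau_k]}$ exists in
$L^2({\rm d}\p\times{\rm d}t)$, and $(Y_{\cdot\wedge\tau_k},Z^{(k)})$ solves
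\eqref{eq:bsde} with terminal value $Y_{\tau_k}$. As
$Z^{(k)}=Z^{(k+1)}\one_{[0,\tau_k]}$, there is a process $Z$ with
$Z\one_{[0,\tau_k]}=Z^{(k)}$ for all $k$. Almost every path of $M^1$ is bounded, so
a.s.\ $\tau_k=T$ for all large $k$. Hence $(Y,Z)$ is a solution with terminal value $\xi$.

\medskip\noindent\emph{Integrability of $Y^*$.}
For $a\ge1$, \eqref{eq:apriori} gives $\{Y^*>3a\}\subset\{\sup_tM^a_t>a\}$. By Doob's
maximal inequality, for every gauge $\varphi$ and every $\mu>0$,
\[
a\,\p(Y^*>3a)\le M^a_0\le
e^{-\mu\varphi(a)}\,\E\big[|\xi|e^{r(|\xi|)+\mu\varphi(|\xi|)}\big].
\]
If $\acal=\ecal$, take $\varphi=\psi$; by \eqref{eq:r}, the last expectation is finite
for every $\mu$. If $\acal=\lcal^\cup_\varphi$ as in \eqref{eq:A}, then $r=o(\varphi)$,
and it is finite for small $\mu$. Either way, \eqref{eq:tail} yields $Y^*/3\in\acal$, and
so $Y^*\in\acal$.

\medskip\noindent\emph{The class (D) condition under (A4).}
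If $Y^*\in\acal$, the process in \eqref{eq:D} is dominated by the integrable variable
$Y^*e^{\mu\psi(Y^*)}$, so it is of class (D). Conversely, let a continuous process $Y$
satisfy \eqref{eq:D}, and put $\rho_a:=\inf\{t:|Y_t|\ge a\}\wedge T$. For every $\mu>0$,
\[
\sup_{a\ge1}\,a\,e^{\mu\psi(a)}\,\p(Y^*>a)\le
\sup_{a\ge1}\E\big[|Y_{\rho_a}|e^{\mu\psi(|Y_{\rho_a}|)}\big]<\infty ,
\]
and \eqref{eq:tail} gives $Y^*\in\acal$.

\subsection{Proof of Assertion (iv) of Theorem \ref{thm:main}}

Since $|U_t(\xi)|=|Y_t|\le Y^*$, the map $U_t$ sends $\acal$ into $\acal(\F_t)$. By
\eqref{eq:same}, it is the essential infimum, over the fixed set $\qcal$, of affine maps
that satisfy (U2) and (U3). This gives (U2)--(U4). Property (U1) holds because $f\ge0$
and $f(t,\bar q_t)=0$. Finally, as $g(s,0)=0$, the pair
$(Y_{\cdot\wedge t},Z\one_{[0,t]})$ solves \eqref{eq:bsde} with terminal value $Y_t$.
Proposition \ref{pro:ver} then gives $U_s(U_t(\xi))=U_s(Y_t)=Y_s=U_s(\xi)$ for $s\le t$,
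which is (U5). Theorem \ref{thm:main} and Remark \ref{rmk:ext} are proved. \qed

\begin{thebibliography}{99}

\bibitem{BH06} P. Briand, Y. Hu, BSDE with quadratic growth and unbounded terminal
value, Probab. Theory Related Fields 136 (2006) 604--618.

\bibitem{BH08} P. Briand, Y. Hu, Quadratic BSDEs with convex generators and unbounded
terminal conditions, Probab. Theory Related Fields 141 (2008) 543--567.

\bibitem{BHT} R. Buckdahn, Y. Hu, S. Tang, Uniqueness of solution to scalar BSDEs with
$L\exp(\mu\sqrt{2\log(1+L)})$-integrable terminal values, Electron. Commun. Probab. 23
(2018).

\bibitem{CL} P. Cheridito, T. Li, Risk measures on Orlicz hearts, Math. Finance 19
(2009) 189--214.

\bibitem{DHB} F. Delbaen, Y. Hu, X. Bao, Backward SDEs with superquadratic growth,
Probab. Theory Related Fields 150 (2011) 145--192.

\bibitem{DHR} F. Delbaen, Y. Hu, A. Richou, On the uniqueness of solutions to quadratic
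BSDEs with convex generators and unbounded terminal conditions, Ann. Inst. Henri
Poincar\'e Probab. Stat. 47 (2011) 559--574.

\bibitem{DPR} F. Delbaen, S. Peng, E. Rosazza Gianin, Representation of the penalty term
of dynamic concave utilities, Finance Stoch. 14 (2010) 449--472.

\bibitem{DKRT} S. Drapeau, M. Kupper, E. Rosazza Gianin, L. Tangpi, Dual representation
of minimal supersolutions of convex BSDEs, Ann. Inst. Henri Poincar\'e Probab. Stat. 52
(2016) 868--887.

\bibitem{FH} S. Fan, Y. Hu, Well-posedness of scalar BSDEs with sub-quadratic generators
and related PDEs, Stochastic Process. Appl. 131 (2021) 21--50.

\bibitem{FHT23} S. Fan, Y. Hu, S. Tang, Existence, uniqueness and comparison theorem on
unbounded solutions of scalar super-linear BSDEs, Stochastic Process. Appl. 157 (2023)
335--375.

\bibitem{FHT} S. Fan, Y. Hu, S. Tang, Unbounded dynamic concave utilities via BSDEs,
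arXiv:2404.14059.

\bibitem{FLRZ} M. Ferrari, R.J.A. Laeven, E. Rosazza Gianin, M. Zullino, Financial
resilience evaluation: from conditional expectations to dynamic convex risk measures,
arXiv:2606.30070.

\bibitem{HT} Y. Hu, S. Tang, Existence of solution to scalar BSDEs with
$L\exp\sqrt{\frac2\lambda\log(1+L)}$-integrable terminal values, Electron. Commun.
Probab. 23 (2018).

\bibitem{Kob} M. Kobylanski, Backward stochastic differential equations and partial
differential equations with quadratic growth, Ann. Probab. 28 (2000) 558--602.

\bibitem{RW} R.T. Rockafellar, R.J.-B. Wets, Variational Analysis, Springer, Berlin, 1998.

\bibitem{Ruf} J. Ruf, A new proof for the conditions of Novikov and Kazamaki, Stochastic
Process. Appl. 123 (2013) 404--421.

\bibitem{ZLHF} Y. Zhang, X. Li, Y. Hu, S. Fan, Solvability of BSDEs with possibly
unbounded stochastic coefficients on a general weighted $L^p$ space, arXiv:2603.13873.

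\end{thebibliography}

\end{document}
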